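\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmi}{Theorem I}
\newtheorem*{thmii}{Theorem II}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exe}[thm]{Example}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Sph}{\mathbf{S}^{n-1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\brkt}[1]{\left(#1\right)}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\jap}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\begin{document}
\title[Rough multilinear Fourier integral operators]
{A short proof of the global boundedness of rough multilinear Fourier integral operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Multilinear operators, Fourier integral operators, rough amplitudes}
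\subjclass[2020]{35S30, 42B20}

\begin{abstract}
We give a short proof of the global estimates of Rodr\'iguez-L\'opez and Staubach for linear, bilinear and multilinear Fourier integral operators whose amplitudes are only $L^p$ in the spatial variable. A weighted Fourier series removes the amplitude in one step, for any number of functions, and leaves operators whose amplitude is a dyadic cut-off. The argument also admits a larger range of orders. We show that two clauses of the original statements need correction, and prove their corrected forms.
\end{abstract}
\maketitle

\section{Introduction and summary of the results}

Bilinear Fourier integral operators (FIOs) were first studied by L.~Grafakos and M.~Peloso \cite{GP}, whose estimates concern smooth amplitudes with compact spatial support. S.~Rodr\'iguez-L\'opez and W.~Staubach \cite{RS} dispensed with both the smoothness and the compactness in the spatial variable, for operators of the form
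\begin{equation}\label{eq:T}
T_a(f_1,\dots,f_N)(x)=\frac1{(2\pi)^{Nn}}\int_{\R^{Nn}}a(x,\xi_1,\dots,\xi_N)\prod_{l=1}^N e^{i\varphi_l(x,\xi_l)}\widehat f_l(\xi_l)\dd\xi_1\cdots\mathrm{d}\xi_N .
\end{equation}
Their amplitudes are measurable in $x$ and satisfy
\begin{equation}\label{eq:a}
\norm{\partial_{\xi_1}^{\alpha_1}\cdots\partial_{\xi_N}^{\alpha_N}a(\cdot,\xi_1,\dots,\xi_N)}_{L^p}\le C_{\alpha_1,\dots,\alpha_N}\prod_{l=1}^N\jap{\xi_l}^{m_l-\varrho_l|\alpha_l|},\qquad 0\le\varrho_l\le1 .
\end{equation}
Amplitudes of this kind go back to the work of C.~Kenig and W.~Staubach \cite{KS} and of N.~Michalowski, D.~Rule and W.~Staubach \cite{MRS} on pseudodifferential operators. For linear FIOs with $p=\infty$ they were investigated by D.~Dos Santos Ferreira and W.~Staubach \cite{DS}.

The four main theorems of \cite{RS} have four different proofs. Theorem A, which is linear, is obtained by carrying the rough amplitude through the decomposition of A.~Seeger, C.~Sogge and E.~M.~Stein \cite{SSS} and splitting the resulting kernels; the same argument appears in \cite{RS2}. Theorem B adds a $TT^*$ estimate for rough amplitudes and interpolation. The bilinear Theorem C is proved by iteration, and the multilinear Theorem D by means of square functions and Khinchin's inequality. Later work has reached endpoint orders and other phases, see for example \cite{CIS,KMT,RRS,RRS2}, but for amplitudes that are smooth in $x$.

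Here we derive all four theorems from a single statement. Set
\begin{equation}\label{eq:mu}
\mu(\varrho,p,q):=-(n-1)\abs{\frac1q-\frac12}-\frac{n(1-\varrho)}{\min(2,p,q)} .
\end{equation}
The class $\Phi^2$ and the strong non-degeneracy (SND) condition are recalled in Definition \ref{def:phase}.

\begin{thmi}
Let $N\ge1$, $1\le p,q_1,\dots,q_N\le\infty$ and $\frac1r=\frac1p+\sum_{l=1}^N\frac1{q_l}$. Let $\varphi_1,\dots,\varphi_N\in\Phi^2$ satisfy the SND condition, and let $a$ satisfy \eqref{eq:a} with
\[
m_l<\mu(\varrho_l,p,q_l),\qquad l=1,\dots,N.
\]
If $n=1$, assume also that $\varphi_l(x,1)+\varphi_l(x,-1)$ is bounded for those $l$ with $q_l\in\{1,\infty\}$. Then
\begin{equation}\label{eq:main}
\norm{T_a(f_1,\dots,f_N)}_{L^r}\le C\prod_{l=1}^N\norm{f_l}_{L^{q_l}},\qquad f_1,\dots,f_N\in\mathscr S .
\end{equation}
The constant depends on $a$ only through the $C_{\alpha_1,\dots,\alpha_N}$ with all $|\alpha_l|\le2n$.
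\end{thmi}

For phases without homogeneity we have the following counterpart.

\begin{thmii}
Let $\varphi_1,\dots,\varphi_N\in C^\infty(\R^n\times\R^n)$ be real valued SND phases, all of whose derivatives of order at least two are bounded. Let $1\le p\le\infty$, and let $a$ satisfy \eqref{eq:a} with $m_l<\mu(\varrho_l,p,2)$ for every $l$. Then \eqref{eq:main} holds with $q_1=\dots=q_N=2$ and $\frac1r=\frac1p+\frac N2$.
\end{thmii}

The order $\mu$ is never smaller than the orders in \cite{RS}. It is strictly larger if $n\ge2$, $p<\infty$ and $\min(p,q)<2$. Moreover, the restriction $\max(q_1,q_2)\ge p'$ in \cite[Theorem C]{RS} and the condition on $\sum m_l/\min m_l$ in \cite[Theorem D]{RS} are not needed.

In two places the statements of \cite{RS} are false as printed, and we prove corrected versions. First, the Lorentz space clauses of Theorems B and C there involve an exponent in which $1+1/p$ divides where it should multiply (Example \ref{ex:lorentz}). With the corrected exponent, Theorem I gives the stronger target space $L^r$. Second, for $n=1$ and $q\in\{1,\infty\}$, the additional hypothesis in Theorem I is necessary (Example \ref{ex:line}).

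The proof rests on the observation that the amplitude and the phase can be treated independently. We expand each dyadic piece of the amplitude in a Fourier series in the frequency variables. The exponentials merely translate the functions $f_l$, and H\"older's inequality in the summation index separates the coefficients from $N$ operators that no longer involve $a$. This step produces the second term of \eqref{eq:mu}. The $L^q$ norms of the remaining operators produce the first.

The ingredients are classical. The Fourier expansion is due to R.~Coifman and Y.~Meyer \cite{CM}, and \cite{RS} uses it for low frequencies and for $\varrho_l=1$, where the coefficients can simply be summed absolutely. The pairing of H\"older's and Hausdorff--Young's inequalities is applied to kernels in \cite{KS,MRS,RS}. What we add is to apply that pairing to the Fourier coefficients, before the phase has been decomposed. The bounds for the remaining operators are the elementary dyadic estimates behind \cite{SSS}. We prove them in full, using a continuous family of sectors as in H.~Smith \cite{Sm} and the $TT^*$ argument familiar from L.~H\"ormander \cite{H}. Apart from standard inequalities, the proofs quote only the Riesz--Thorin theorem, Hadamard's inverse function theorem and, when $n=1$, the boundedness of the Hilbert transform.

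The paper is organised as follows. Section \ref{sec:prelim} contains the definitions. In Section \ref{sec:tools} we remove the amplitude and prove a lemma on linear phases. Section \ref{sec:linear} treats the low and high frequency model operators. In Section \ref{sec:multi} we conclude the proofs, recover the theorems of \cite{RS} and give the two examples.

\section{Notation, Definitions and Preliminaries}\label{sec:prelim}

We write $\jap\xi=(1+|\xi|^2)^{1/2}$ and $\widehat u(\xi)=\int e^{-i\pr x\xi}u(x)\dd x$. The constant implied by $\lesssim$ may depend on the dimension, the exponents, and the constants in the hypotheses on the amplitude and the phases. It never depends on dyadic indices, directions, or the functions on which the operators act.

\subsection{Classes of amplitudes}
An amplitude satisfying \eqref{eq:a} is understood to be measurable in $x$, and smooth in $(\xi_1,\dots,\xi_N)$ for a.e.\ $x$. For $f_l\in\mathscr S$, Minkowski's inequality shows that \eqref{eq:T} converges absolutely for a.e.\ $x$.

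\subsection{Classes of phase functions}

\begin{defn}\label{def:phase}
The class $\Phi^2$ consists of the real valued $\varphi\in C^\infty(\R^n\times(\R^n\setminus0))$ that are positively homogeneous of degree one in $\xi$ and satisfy
\begin{equation}\label{eq:phi}
|\partial_\xi^\alpha\partial_x^\beta\varphi(x,\xi)|\le C_{\alpha,\beta}|\xi|^{1-|\alpha|}\qquad\text{whenever }|\alpha|+|\beta|\ge2 .
\end{equation}
A phase satisfies the \emph{SND condition} if $|\det\partial^2_{x\xi}\varphi|\ge c>0$ throughout its domain.
\end{defn}

Hadamard's theorem \cite[Theorem 1.22]{Sch} states that a $C^1$ map $t:\R^n\to\R^n$ with $\sup_x\norm{Dt(x)^{-1}}<\infty$ is a diffeomorphism of $\R^n$. Its inverse is then Lipschitz. For an SND phase $\varphi\in\Phi^2$ and $\xi\ne0$, Cramer's rule shows that the theorem applies to
\[
t_\xi(x):=\nabla_\xi\varphi(x,\xi).
\]
Hence, uniformly in $\xi$ and for $1\le q\le\infty$,
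\begin{equation}\label{eq:t}
|x-y|\lesssim|t_\xi(x)-t_\xi(y)|,\qquad \norm{u\circ t_\xi}_{L^q}\lesssim\norm u_{L^q}.
\end{equation}
For $\omega\in\Sph$ we also put
\[
h_\omega(x,\xi):=\varphi(x,\xi)-\pr{t_\omega(x)}\xi .
\]
By homogeneity and Euler's identity, $h_\omega$ and $\nabla_\xi h_\omega$ vanish on the ray $\xi=\tau\omega$, $\tau>0$.

\subsection{The model operators}
Fix a smooth radial $\psi\ge0$, supported in $\frac12\le|\xi|\le2$, with $\sum_{j\in\Z}\psi(2^{-j}\xi)^2=1$ for $\xi\neq0$. Let $\psi_j=\psi(2^{-j}\cdot)$ for $j\ge1$. Let $\psi_0$ equal $1$ for $|\xi|\le1$ and $\psi$ for $|\xi|\ge1$. Then $\psi_0\in C_0^\infty$ and $\sum_{j\ge0}\psi_j^2=1$. For $u\in L^1$ define
\[
S_j^\varphi u(x):=\frac1{(2\pi)^n}\int e^{i\varphi(x,\xi)}\psi_j(\xi)\widehat u(\xi)\dd\xi,\qquad j\ge0 .
\]

\section{Tools in proving boundedness of rough FIOs}\label{sec:tools}

\subsection{Removal of the amplitude}
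The next lemma is the only part of the proof in which the amplitude appears. It uses no property of the phases other than \eqref{eq:hyp}.

\begin{lem}\label{lem:sep}
Let $1\le p,q_1,\dots,q_N\le\infty$ and $\frac1r=\frac1p+\sum_l\frac1{q_l}$, and put $s_l=\min(2,p,q_l)$. Suppose that for each $l$
\begin{equation}\label{eq:hyp}
\norm{S_j^{\varphi_l}u}_{L^{q_l}}\lesssim2^{j\gamma_l}\norm u_{L^{q_l}},\qquad j\ge0,\ u\in\mathscr S .
\end{equation}
If $a$ satisfies \eqref{eq:a} for all $|\alpha_l|\le2n$, and $m_l+\gamma_l+n(1-\varrho_l)/s_l<0$ for each $l$, then \eqref{eq:main} holds.
\end{lem}

\begin{proof}
For $J=(j_1,\dots,j_N)$ with $j_l\ge0$, let $T_J$ be the operator \eqref{eq:T} with amplitude $a\prod_l\psi_{j_l}(\xi_l)^2$. Then $T_a(f_1,\dots,f_N)=\sum_JT_J(f_1,\dots,f_N)$ almost everywhere. Fix $J$, and set $\lambda_l=2^{j_l}$, $R_l=\lambda_l^{1-\varrho_l}\ge1$ and
\[
b(x,\eta)=a(x,\lambda_1\eta_1,\dots,\lambda_N\eta_N)\prod_l\psi_{j_l}(\lambda_l\eta_l).
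\]
This function is supported where all $|\eta_l|\le2$, hence inside $Q=(-\pi,\pi)^{Nn}$. Expand it on $Q$ as $\sum_{k\in\Z^{Nn}}c_k(x)e^{i\pr k\eta}$, with $k=(k_1,\dots,k_N)$. The series converges absolutely for a.e.\ $x$. Since modulation of $\widehat f_l$ is translation of $f_l$,
\[
T_J(f_1,\dots,f_N)(x)=\sum_kc_k(x)\prod_lg_{l,k_l}(x),\qquad g_{l,k_l}:=S_{j_l}^{\varphi_l}\big[f_l(\cdot+k_l/\lambda_l)\big].
\]
Let $w_l(k_l)=(1+R_l^{-2}|k_l|^2)^n$ and $\sigma=\min(2,p)$. H\"older's inequality in $k$ and the inclusions $\ell^{s_l}\subset\ell^\sigma$ give
\begin{equation}\label{eq:pointwise}
|T_J(f_1,\dots,f_N)(x)|\le G(x)\prod_lF_l(x),
\end{equation}
where
\[
G(x)=\Big\Vert c_k(x)\prod_lw_l(k_l)\Big\Vert_{\ell^{\sigma'}(\Z^{Nn})},\qquad F_l(x)=\Big\Vert\frac{g_{l,k_l}(x)}{w_l(k_l)}\Big\Vert_{\ell^{s_l}(\Z^n)} .
\]

The sequence that defines $G$ consists of the Fourier coefficients of $Lb(x,\cdot)$, where $L=\prod_l(1-R_l^{-2}\Delta_{\eta_l})^n$. We have $\jap{\lambda_l\eta_l}\approx\lambda_l$ on the support of $b$. So by \eqref{eq:a} each $\eta_l$-derivative of $b$ costs at most a factor $R_l$, and $\norm{Lb(\cdot,\eta)}_{L^p}\lesssim\prod_l\lambda_l^{m_l}$. The inequalities of Hausdorff--Young ($\sigma\le2$) and Minkowski ($\sigma\le p$) yield
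\[
\norm G_{L^p}\lesssim\big\Vert\norm{Lb}_{L^\sigma_\eta(Q)}\big\Vert_{L^p_x}\le\big\Vert\norm{Lb}_{L^p_x}\big\Vert_{L^\sigma_\eta(Q)}\lesssim\prod_l\lambda_l^{m_l}.
\]
Minkowski's inequality ($s_l\le q_l$) and \eqref{eq:hyp} yield
\[
\norm{F_l}_{L^{q_l}}\lesssim\norm{1/w_l}_{\ell^{s_l}}\lambda_l^{\gamma_l}\norm{f_l}_{L^{q_l}}\lesssim R_l^{n/s_l}\lambda_l^{\gamma_l}\norm{f_l}_{L^{q_l}}.
\]
Applying H\"older's inequality in $x$ to \eqref{eq:pointwise}, we obtain
\[
\norm{T_J(f_1,\dots,f_N)}_{L^r}\lesssim\prod_l2^{j_l(m_l+\gamma_l+n(1-\varrho_l)/s_l)}\norm{f_l}_{L^{q_l}} .
\]
All the exponents are negative and $\norm\cdot_{L^r}^{\min(1,r)}$ is subadditive, so we can sum over $J$.
\end{proof}

\subsection{Operators with a linear phase}

\begin{lem}\label{lem:lin}
Let $\varphi\in\Phi^2$ be an SND phase, $\omega\in\Sph$, and $A$ an invertible $n\times n$ matrix. Let $b$ be measurable. Suppose that, for every $x$, the function $\eta\mapsto b(x,A\eta)$ is smooth and supported in $|\eta|\le3$, and that its derivatives of order at most $n+1$ are bounded by $\kappa$. Then
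\[
Uu(x):=\frac1{(2\pi)^n}\int e^{i\pr{t_\omega(x)}\xi}b(x,\xi)\widehat u(\xi)\dd\xi
\]
satisfies $\norm{Uu}_{L^q}\lesssim\kappa\norm u_{L^q}$ for $1\le q\le\infty$ and $u\in L^1\cap L^q$, uniformly in $A$ and $\omega$.
\end{lem}

\begin{proof}
By Fourier inversion, $b(x,A\eta)=\int k(x,z)e^{i\pr z\eta}\dd z$ with $|k(x,z)|\lesssim\kappa\jap z^{-n-1}$. Therefore
\[
Uu(x)=\int k(x,z)\,u\big(t_\omega(x)+(A^{T})^{-1}z\big)\dd z,
\]
and the claim follows from Minkowski's inequality and \eqref{eq:t}.
\end{proof}

\section{Global $L^q$ boundedness of the model operators}\label{sec:linear}

\subsection{Boundedness of the low frequency part}

\begin{thm}\label{thm:low}
Let $\varphi\in\Phi^2$ be an SND phase and $1\le q\le\infty$. If $n=1$ and $q\in\{1,\infty\}$, assume that $\varphi(x,1)+\varphi(x,-1)$ is bounded. Then $S_0^\varphi$ is bounded on $L^q$.
\end{thm}

\begin{proof}
If $n=1$ and $1<q<\infty$, then $S_0^\varphi u=(P_+v)\circ t_1+(P_-v)\circ t_{-1}$, where $v=\psi_0(D)u$ and $P_\pm$ are the Fourier projections onto the half-lines. These are bounded on $L^q$ by M.~Riesz's theorem, and \eqref{eq:t} gives the result.

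In the other cases fix $\omega\in\Sph$. The gradient $\nabla_\xi h_\omega(x,\xi)=t_{\xi/|\xi|}(x)-t_\omega(x)$ is bounded. For $n\ge2$ this follows from \eqref{eq:phi} by integrating along an arc of $\Sph$, and for $n=1$ it is our assumption. By Euler's identity and \eqref{eq:phi}, all $\eta$-derivatives of $h_\omega(x,\eta)$, including the one of order zero, are then bounded on $\R^n\times\operatorname{supp}\psi$. For $\xi\ne0$ write
\[
\psi_0e^{ih_\omega}=\psi_0+\sum_{j\le1}b_j,\qquad b_j(x,\xi)=\psi(2^{-j}\xi)^2\psi_0(\xi)\big(e^{ih_\omega(x,\xi)}-1\big).
\]
The derivatives of
\[
b_j(x,2^j\eta)=\psi(\eta)^2\psi_0(2^j\eta)\big(e^{i2^jh_\omega(x,\eta)}-1\big)
\]
in $\eta$, of any fixed order, are $O(2^j)$. Apply Lemma \ref{lem:lin} to $\psi_0$ with $A=I$, and to $b_j$ with $A=2^jI$ and $\kappa\lesssim2^j$. Summing over $j\le1$ completes the proof.
\end{proof}

\subsection{Boundedness of the high frequency part}

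\begin{thm}\label{thm:high}
Let $\varphi\in\Phi^2$ be an SND phase, $1\le q\le\infty$ and $j\ge1$. Then
\[
\norm{S_j^\varphi u}_{L^q}\lesssim2^{j(n-1)|\frac1q-\frac12|}\norm u_{L^q}.
\]
\end{thm}

\begin{proof}
Put $\lambda=2^j$. By the Riesz--Thorin theorem it suffices to consider $q=1,2,\infty$.

\emph{The cases $q=1$ and $q=\infty$.} Take $\chi\in C_0^\infty(-1,1)$ with $\chi\ge0$ and $\chi=1$ on $[-\frac12,\frac12]$. Let $\vartheta$ denote the angle between $\xi\neq0$ and $\omega\in\Sph$. Set $\chi_\omega(\xi)=\chi(\lambda^{1/2}\tan\vartheta)$ if $\vartheta<\pi/2$, and $\chi_\omega(\xi)=0$ otherwise. By rotation invariance, $c_\lambda:=\int_{\Sph}\chi_\omega(\xi)\dd\omega$ does not depend on $\xi$, and $c_\lambda\gtrsim\lambda^{-(n-1)/2}$. (For $n=1$ we use counting measure.) Thus
\[
S_j^\varphi=c_\lambda^{-1}\int_{\Sph}U_\omega\dd\omega ,
\]
where $U_\omega$ is the operator in Lemma \ref{lem:lin} with $b=\psi_j\chi_\omega e^{ih_\omega}$. It is enough to show that the $U_\omega$ are uniformly bounded.

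Write $\eta=\tau\omega+\zeta$ with $\zeta\perp\omega$, and let $A\eta=\lambda\tau\omega+\lambda^{1/2}\zeta$. Then $b(x,A\eta)$ vanishes for $\tau\le0$, while for $\tau>0$
\[
b(x,A\eta)=\psi(\tau\omega+\lambda^{-1/2}\zeta)\,\chi(|\zeta|/\tau)\,e^{i\lambda h_\omega(x,\tau\omega+\lambda^{-1/2}\zeta)} .
\]
On its support $|\zeta|\le\tau$ and $\frac13\le\tau\le2$, so $|\eta|\le3$ and the first two factors have uniformly bounded derivatives. Since $h_\omega$ vanishes to second order at $\tau\omega$, Taylor's formula gives
\[
\lambda h_\omega(x,\tau\omega+\lambda^{-1/2}\zeta)=\int_0^1(1-\theta)\big\langle\partial^2_{\xi\xi}\varphi(x,\tau\omega+\theta\lambda^{-1/2}\zeta)\,\zeta,\zeta\big\rangle\dd\theta .
\]
The Hessian is evaluated at frequencies of modulus at least $\frac13$. By \eqref{eq:phi}, the $\eta$-derivatives of this expression are therefore uniformly bounded as well. Hence Lemma \ref{lem:lin} applies with $\kappa\lesssim1$.

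\emph{The case $q=2$.} The kernel of $S_j^\varphi(S_j^\varphi)^*$ is
\[
K(x,y)=\frac{\lambda^n}{(2\pi)^n}\int e^{i\lambda|x-y|F(\xi)}\psi(\xi)^2\dd\xi,\qquad F(\xi)=\frac{\varphi(x,\xi)-\varphi(y,\xi)}{|x-y|},
\]
for $x\ne y$. On $\operatorname{supp}\psi$ we have $|\nabla F|\gtrsim1$ by \eqref{eq:t}, and $|\partial^\alpha F|\lesssim1$ for $|\alpha|\ge1$ by \eqref{eq:phi} and the mean value theorem. Integrating by parts $n+1$ times with the vector field $|\nabla F|^{-2}\nabla F$, and using the trivial bound when $\lambda|x-y|\le1$, we get
\[
|K(x,y)|\lesssim\lambda^n(1+\lambda|x-y|)^{-n-1}.
\]
The right hand side is a convolution kernel whose $L^1$ norm does not depend on $\lambda$. So $S_j^\varphi(S_j^\varphi)^*$, and with it $S_j^\varphi$, is uniformly bounded on $L^2$.
\end{proof}

\subsection{Inhomogeneous phase functions}
The following estimate is needed only for Theorem II. It is a special case of a theorem of K.~Asada and D.~Fujiwara \cite{AF}. We include a proof, which follows the time-frequency approach of \cite{B,CNR}.

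\begin{thm}\label{thm:AF}
If $\varphi$ is a phase as in Theorem II, then $\norm{S_j^\varphi u}_{L^2}\lesssim\norm u_{L^2}$ for all $j\ge0$ and $u\in\mathscr S$.
\end{thm}

\begin{proof}
By duality and Plancherel's theorem, it suffices to bound $I=\iint e^{i\varphi(x,\xi)}v(x)w(\xi)\dd x\dd\xi$ by a constant times $\norm v_{L^2}\norm w_{L^2}$, for $v,w\in C_0^\infty$. Take a real $g\in C_0^\infty$ with $\int g^2=1$, and put $Vv(y,z)=\int e^{i\pr zx}g(x)v(y+x)\dd x$. Then $\norm{Vv}_{L^2(\R^{2n})}=(2\pi)^{n/2}\norm v_{L^2}$. Moreover $I=\iint I(y,\eta)\dd y\dd\eta$, where
\[
I(y,\eta)=\iint e^{i\varphi(y+x,\eta+\xi)}g(x)^2g(\xi)^2v(y+x)w(\eta+\xi)\dd x\dd\xi .
\]
The function
\[
h(x,\xi)=\varphi(y+x,\eta+\xi)-\pr{\nabla_x\varphi(y,\eta)}x-\pr{\nabla_\xi\varphi(y,\eta)}\xi
\]
has bounded derivatives of all positive orders on the support of $g(x)g(\xi)$, uniformly in $(y,\eta)$. So the Fourier transform of $e^{ih}g(x)g(\xi)$ is $O((1+|z|+|\zeta|)^{-2n-1})$, and Fourier inversion gives
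\[
|I(y,\eta)|\lesssim\iint\frac{|Vv(y,\nabla_x\varphi(y,\eta)+z)|\,|Vw(\eta,\nabla_\xi\varphi(y,\eta)+\zeta)|}{(1+|z|+|\zeta|)^{2n+1}}\dd z\dd\zeta .
\]
Integrate in $(y,\eta)$ and apply the Cauchy--Schwarz inequality for fixed $(z,\zeta)$. By Hadamard's theorem, $\eta\mapsto\nabla_x\varphi(y,\eta)$ and $y\mapsto\nabla_\xi\varphi(y,\eta)$ are diffeomorphisms, and their Jacobians are at least $c$ in modulus. Making the first change of variables in the first factor and the second in the second, we obtain $|I|\lesssim\norm{Vv}_{L^2}\norm{Vw}_{L^2}$.
\end{proof}

\section{Global boundedness of linear and multilinear FIOs}\label{sec:multi}

\subsection{Proof of Theorems I and II}
Under the hypotheses of Theorem I, Theorems \ref{thm:low} and \ref{thm:high} give \eqref{eq:hyp} with $\gamma_l=(n-1)|\frac1{q_l}-\frac12|$. Under those of Theorem II, Theorem \ref{thm:AF} gives \eqref{eq:hyp} with $q_l=2$ and $\gamma_l=0$. In both cases the condition on $m_l$ in Lemma \ref{lem:sep} reads $m_l<\mu(\varrho_l,p,q_l)$, and the lemma yields \eqref{eq:main}. \qed

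\subsection{The theorems of Rodr\'iguez-L\'opez and Staubach}
It remains to compare exponents. When $n=1$, the proviso of Theorem I is understood. With $s=\min(2,p,q)$, the order used in \cite{RS} is
\[
\mathfrak m(\varrho,p,q)=-\frac{n(1-\varrho)}s-(n-1)\cdot
\begin{cases}
\frac12\big(\frac1p+\frac1{\min(p,q)}\big),&p<2\text{ or }q<p',\\[2pt]
\frac12-\frac1q,&p,q\ge2,\\[2pt]
\big(1-\frac2p\big)^{-1}\big(\frac1q-\frac12\big),&p>2,\ p'\le q\le2 .
\end{cases}
\]
In each line the last factor is at least $|\frac1q-\frac12|$; in the first line it exceeds $\frac12$. Also, $\mu$ is non-decreasing in $p$. Hence
\begin{equation}\label{eq:compare}
\mathfrak m(\varrho,\tilde p,q)\le\mu(\varrho,\tilde p,q)\le\mu(\varrho,p,q),\qquad1\le\tilde p\le p .
\end{equation}

\emph{Theorem A of \cite{RS}} has $N=1$ and $m<-\frac{n-1}2\big(\frac1s+\frac1{\min(s',p)}\big)-\frac{n(1-\varrho)}s$. The bracket is at least $1$, so $m<\mu(\varrho,p,q)$ and Theorem I applies.

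\emph{Theorem B of \cite{RS}} has $N=1$, $p\ge2$ and $m<\mathfrak m(\varrho,p,q)$. \emph{Theorem C of \cite{RS}} has $N=2$, $m_1<\mathfrak m(\varrho_1,p,q_1)$ and $m_2<\mathfrak m(\varrho_2,r_2,q_2)$, where $\frac1{r_2}=\frac1p+\frac1{q_1}\le1$. Both $L^r$ estimates follow from Theorem I and \eqref{eq:compare}.

\emph{Theorem D of \cite{RS}} has $\varrho_l=1$ and $m_l<\mathfrak m(1,p_l,q_l)$ for certain $p_l\ge p$. Since $\mu(1,p,q)$ does not depend on $p$, we again have $m_l<\mu(1,p,q_l)$. The other two assertions of that theorem concern amplitudes with
\[
\norm{\partial_{\xi_1}^{\alpha_1}\cdots\partial_{\xi_N}^{\alpha_N}a(\cdot,\xi_1,\dots,\xi_N)}_{L^\infty}\lesssim(1+|\xi_1|+\dots+|\xi_N|)^{m-\sum|\alpha_l|}
\]
and $m<-(n-1)\sum_l|\frac1{q_l}-\frac12|$. Write $m=\sum_lm_l$ with $m_l<\mu(1,\infty,q_l)\le0$. Then \eqref{eq:a} holds with $p=\infty$ and $\varrho_l=1$. We apply Theorem I for homogeneous phases, and Theorem II for inhomogeneous phases with all $q_l=2$.

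\emph{The Lorentz space clauses.} For $p\ge2$ and $1<q<2$, \cite[Theorem B]{RS} also asserts that $T_a:L^q\to L^{r,q}$ when $\mathfrak m\le m<\mathcal M$, where
\[
\mathcal M(\varrho,p,q)=-\frac{n(1-\varrho)}q-\frac{n-1}{1+1/p}\brkt{\frac1q-\frac12}.
\]
This appears to be a misprint. The proof in \cite{RS} interpolates between the order $-n(1-\varrho)-\frac{n-1}2(1+\frac1p)$ at $q=1$ and the order $-\frac n2(1-\varrho)$ at $q=2$, which gives
\[
\mathcal M_*(\varrho,p,q)=-\frac{n(1-\varrho)}q-(n-1)\brkt{1+\frac1p}\brkt{\frac1q-\frac12}.
\]
We have $\mathcal M_*\le\mu$, and $L^r\subset L^{r,q}$ because $r\le q$. So Theorem I contains the clause with $\mathcal M_*$ in place of $\mathcal M$. It likewise contains the corrected clause of \cite[Theorem C]{RS}, since $\mathcal M_*(\varrho_2,r_2,q_2)\le\mu(\varrho_2,p,q_2)$ for $1\le q_2<2\le r_2$, and $r\le q_2$.

\subsection{Two examples}
The first example shows that the printed exponent $\mathcal M$ cannot be retained.

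\begin{exe}\label{ex:lorentz}
Let $n\ge2$, $N=1$, $p<\infty$, $1\le q\le2$ and $m>\mu(1,p,q)$. Choose $0<\gamma<\frac1p$ with $m-\mu(1,p,q)>\frac1p-\gamma$. Take $\varphi=\pr x\xi+|\xi|$ and $a=b(x)\jap\xi^m$, where $b(x)=\big||x|-1\big|^{-\gamma}$ for $\big||x|-1\big|<\frac12$ and $b=0$ elsewhere. Then \eqref{eq:a} holds with $\varrho=1$.

Let $\widehat u_\lambda=\psi(\cdot/\lambda)$ with $\lambda$ large, so that $\norm{u_\lambda}_{L^q}\approx\lambda^{n-n/q}$. Let $x$ lie in the shell $\big||x|-1\big|\le\frac1{4\lambda}$. We compute $T_au_\lambda(x)$ in polar coordinates $\xi=\tau\omega$, using the classical expansion
\[
\int_{\Sph}e^{i\tau\pr x\omega}\dd\omega=(\tau|x|)^{-\frac{n-1}2}\big(c_ne^{i\tau|x|}+\overline{c_n}e^{-i\tau|x|}\big)+O\big(\tau^{-\frac{n+1}2}\big),\qquad c_n\ne0.
\]
In the term with phase $\tau(1-|x|)$, that phase is at most $\frac12$ in modulus, so the radial integral has size $\lambda^{m+(n+1)/2}$. The term with phase $\tau(1+|x|)$, after one integration by parts, and the error term are both $O(\lambda^{m+(n-1)/2})$. Thus $|T_au_\lambda|\gtrsim\lambda^{\gamma+m+(n+1)/2}$ on a set of measure comparable to $\lambda^{-1}$, and
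\[
\frac{\norm{T_au_\lambda}_{L^{r,\infty}}}{\norm{u_\lambda}_{L^q}}\gtrsim\lambda^{m-\mu(1,p,q)+\gamma-1/p}\longrightarrow\infty .
\]
So $\mu(1,p,q)$ cannot be increased in this range, even for the target $L^{r,\infty}$. For $2\le p<\infty$ and $1<q<2$ we have $\mathfrak m\le\mu<\mathcal M$, so the printed Lorentz estimate fails at $\varrho=1$. We make no claim that $\mu$ is optimal when $\varrho<1$.
\end{exe}

The second example shows that the one-dimensional hypothesis in Theorem I cannot be dropped.

\begin{exe}\label{ex:line}
Let $n=N=1$ and $p=\infty$, and let $\varphi\in\Phi^2$ be an SND phase. The amplitude $a=\psi_0(\xi)$ satisfies \eqref{eq:a} for every $m$. The kernel of $T_a$ is the continuous function $k(t_1(x)-y)+k(y-t_{-1}(x))$, where
\[
k(z)=\frac1{2\pi}\int_0^\infty e^{iz\xi}\psi_0(\xi)\dd\xi=\frac i{2\pi z}+O(z^{-2}),\qquad|z|\to\infty .
\]
Suppose that $D=|t_1(x_0)-t_{-1}(x_0)|=|\varphi(x_0,1)+\varphi(x_0,-1)|$ is large, and let $\delta>0$ be a small constant. Integrate the modulus of the kernel over $|y-t_1(x_0)|\le\delta D$ with $x=x_0$, or over $|x-x_0|\le\delta D$ with $y=t_1(x_0)$. The maps $t_{\pm1}$ are bi-Lipschitz, so in either case the first term contributes at least a constant times $\log D$, and the second contributes $O(1)$.

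Hence $T_a$ is unbounded on both $L^\infty$ and $L^1$ whenever $\varphi(x,1)+\varphi(x,-1)$ is unbounded. This happens for the SND phase in $\Phi^2$ that equals $x\xi$ for $\xi>0$ and $2x\xi$ for $\xi<0$.
\end{exe}

\end{document}
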